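\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand\al{\alpha}
\newcommand\gm{\gamma}
\newcommand\dl{\delta}
\newcommand\eps{\varepsilon}
\newcommand\kp{\kappa}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\so{\mathfrak{so}}
\newcommand\ad{\mathrm{ad}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
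\setlist[enumerate,1]{label={\upshape (\alph*)}}

\title{Symmetry groups of scalar fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-loop fixed points of the theory of $N$ scalar fields in dimension $4-\eps$ are the idempotents of a commutative non-associative algebra, on which $O(N)$ acts by automorphisms. Every fixed point is preserved by the sign change $-1$, and Rychkov and Stergiou asked whether a fully interacting real fixed point with $N>1$ can have no other symmetries. We show that it can. More generally, for every finite group $G$, we construct such fixed points with symmetry group exactly $C_2\times G$. We also determine their $\frac12$-eigenspaces and deduce that they extend, with the same group, to all orders in $\eps$.
\end{abstract}

\section{Introduction}

In dimension $4-\eps$, the critical behaviour of $N$ scalar fields is described by the fixed points of the renormalisation group acting on quartic potentials. At one loop, finding them is a problem in non-associative algebra. Let $\cA$ be the space of real quartic forms in $\phi=(\phi_1,\ldots,\phi_N)$ with the commutative product
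$$U*W=\frac12\sum_{i,j=1}^N\frac{\partial^2U}{\partial\phi_i\partial\phi_j}\,\frac{\partial^2W}{\partial\phi_i\partial\phi_j}.$$
In the standard normalisation, the one-loop beta function sends $U$ to $-\eps U+U*U$. So the fixed points are the potentials $\eps V$, where $V$ is an idempotent of $\cA$. This point of view goes back to Michel \cite{Mi}.

The orthogonal group $O(N)$ acts on $\cA$ by automorphisms. The stabiliser $\Sym(V)$ of $V$ is called its \emph{symmetry group}, and it always contains $-1$. We say that $V$ is \emph{fully interacting} if there is no orthogonal decomposition of $\R^N$ into two non-zero subspaces for which $V(\phi'+\phi'')=V(\phi')+V(\phi'')$.

The usual way to solve $V*V=V$ is to impose a large group, which leaves only a few unknown couplings. This gives the $O(N)$, cubic and tetrahedral models and many others; see \cite{OS1,RS} for surveys. Numerical searches for small $N$ \cite{HT,OS2} have produced many more solutions, some with quite small groups. However, as far as we know, every fully interacting example with $N>1$ found so far has symmetries besides $\pm1$. Rychkov and Stergiou \cite{RS} posed the following in 2018.

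\begin{problem}\label{problem}
Find a fully interacting real one-loop fixed point with $N>1$ whose symmetry group is just $\{\pm1\}$, or prove that there is none.
\end{problem}

We solve this problem, and in fact we show that there is no restriction on the finite group $\Sym(V)/\{\pm1\}$.

\begin{theorem}\label{main}
Let $G$ be a finite group. For infinitely many $N$, the algebra $\cA$ contains a positive definite, fully interacting idempotent $V$ such that
\begin{enumerate}
\item $\Sym(V)\cong\{\pm1\}\times G$; and
\item the $\frac12$-eigenspace of multiplication by $V$ is exactly the tangent space to the orbit of $V$ under $O(N)$.
\end{enumerate}
\end{theorem}

Part (a) with $G=1$ answers Problem \ref{problem}. Part (b) says that the only zero modes of the one-loop stability matrix are the rotations of the fields. It implies that $V$ survives, with its symmetry group, to all orders of the formal $\eps$-expansion (Proposition \ref{all orders}).

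Lemma \ref{derivation} below is taken from the work of Gorshkov, M\textsuperscript{c}Inroy, Mudziiri Shumba and Shpectorov \cite{GMMS} on axial algebras. They use the fact that a derivation sends an idempotent into its $\frac12$-eigenspace, so that control of this one eigenspace gives rigidity. They then identify the full automorphism group by finding all axes, that is, all idempotents of a distinguished kind. In our setting, the eigenvalue $\frac12$ cannot be avoided, since $\cA$ has the derivations coming from $O(N)$, and (b) states that nothing else contributes to it. The role of the axes is played by the Ising idempotents $\frac1{72}\la v,\phi\ra^4$, where $v$ is a unit vector. We build $V$ from a set of these and show that the set can be recovered from $V$.

To reduce the number of couplings without using a group, we take the vectors $v$ from an equiangular tight frame (see Section \ref{frames} for the definition).

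\begin{theorem}\label{frame theorem}
Let $v_1,\ldots,v_M$ be an equiangular tight frame in $\R^N$ with $N<M\leq\frac{11}{10}N$. Then there are $\mu,\tau>0$ such that
$$V=\mu\Big(\sum_{a=1}^M\la v_a,\phi\ra^4+3\tau|\phi|^4\Big)$$
is a fully interacting idempotent satisfying Theorem \textup{\ref{main} (b)}, and $\Sym(V)$ is the symmetry group of the frame.
\end{theorem}

For the regular simplex, this is one of the tetrahedral fixed points of Zia and Wallace \cite{ZW}, which are the closest precursors of our examples. Some instances are listed in Table \ref{results}. The second row comes from the $276$ equiangular lines in $\R^{23}$ \cite{GS2}. The last row, which is the one needed for Theorem \ref{main}, comes from the Steiner frames of \cite{GS1,FMT} with randomly chosen signs.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccc}\hline\hline
frame&$M$&$N$&$\Sym(V)$\\
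\hline\hline
regular simplex&$N+1$&$\geq10$&$C_2\times S_{N+1}$\\
complement of the $276$ lines&$276$&$253$&$C_2\times Co_3$\\
complement of a Steiner frame&$v(q+1)$&$M-vq/k$&$C_2\times G$\\
\hline\hline
\end{tabular}
\caption{Examples. Here $k=12|G|+1$, $v=(k-1)q+1$, and $q$ is a suitable prime.}\label{results}
\end{table}

Our values of $N$ are large, and we make no attempt to optimise them. So the following remains open.

\begin{question}
What is the smallest $N>1$ for which Problem \ref{problem} has a solution?
\end{question}

An orthogonal map with square $-1$ sends every vector to an orthogonal one, and so it cannot preserve one of our frames. Hence a different construction is needed for the next question.

\begin{question}
Does every finite group with a central involution occur as $\Sym(V)$, with this involution acting as $-1$?
\end{question}

The paper is organised as follows. In Section \ref{background}, we discuss the algebra $\cA$ and explain why (b) controls the higher orders. The idempotent attached to a frame is constructed in Section \ref{frames}. We find its symmetry group in Section \ref{symmetries} and its $\frac12$-eigenspace in Section \ref{half}, which completes Theorem \ref{frame theorem}. In Section \ref{steiner}, we build Steiner frames admitting a given group $G$. Finally, in Section \ref{full group}, we show that most of them have no further symmetries.

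\section{The algebra of potentials}\label{background}

On real forms of a given degree, we use the inner product $(U,W)=U(\partial)W$, with norm $\|\cdot\|$. It is positive definite and invariant under $O(N)$, and distinct monomials are orthogonal. Multiplication by $\la v,\phi\ra$ is adjoint to the directional derivative $\partial_v$, and multiplication by $|\phi|^2$ is adjoint to the Laplacian $\Delta$.

For $V\in\cA$, let $\ad_V$ be the map $W\mapsto V*W$ and let $\cA_\lm(V)$ be its $\lm$-eigenspace. If $V_{ijkl}$ are the fourth derivatives of $V$, then $\ad_V=\frac14\sum V_{ijkl}\phi_k\phi_l\partial_i\partial_j$. Hence $\ad_V$ is self-adjoint.

For $\Omega\in\so(N)$, set $d_\Omega W=\la\nabla W,\Omega\phi\ra$. Since $O(N)$ acts by automorphisms, $d_\Omega$ is a derivation of $\cA$. The following is the observation behind \cite[Theorem 3.1]{GMMS}.

\begin{lemma}\label{derivation}
If $V$ is an idempotent, then $d_\Omega V\in\cA_{\frac12}(V)$ for all $\Omega\in\so(N)$.
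\end{lemma}

\begin{proof}
We have that $d_\Omega V=d_\Omega(V*V)=2V*d_\Omega V$.
\end{proof}

\begin{definition}
An idempotent $V$ is \emph{non-degenerate} if $\cA_{\frac12}(V)=\{d_\Omega V\mid\Omega\in\so(N)\}$.
\end{definition}

Let us see what this gives beyond one loop. In minimal subtraction, the full beta function is a formal series
$$\beta(U)=-\eps U+U*U+\sum_{j\geq2}\beta_j(U),$$
where $\beta_j\colon\cA\to\cA$ is an $O(N)$-equivariant homogeneous polynomial map of degree $j+1$. We use no other property of the $\beta_j$. At high orders, $\beta$ is only defined up to a rotation of the fields, and accordingly one looks for solutions of $\beta(U)=d_\Omega U$; see \cite{FGS}.

\begin{proposition}\label{all orders}
Suppose that $V$ is a non-degenerate idempotent and that $\Sym(V)$ is finite. Then there are unique formal series
$$U=\eps V+\sum_{j\geq2}\eps^jU_j\quad\mbox{and}\quad\Omega=\sum_{j\geq2}\eps^j\Omega_j,$$
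with $U_j\in\cA_{\frac12}(V)^\perp$ and $\Omega_j\in\so(N)$, such that $\beta(U)=d_\Omega U$. The stabiliser of $U$ in $O(N)$ is $\Sym(V)$.
\end{proposition}

\begin{proof}
The equation holds at order $\eps^2$. For $j\geq2$, at order $\eps^{j+1}$ it prescribes the value of
$$(2\,\ad_V-1)U_j-d_{\Omega_j}V$$
in terms of the earlier coefficients. Since $\ad_V$ is self-adjoint, $2\,\ad_V-1$ is invertible on $\cA_{\frac12}(V)^\perp$. The map $\Omega_j\mapsto d_{\Omega_j}V$ is onto $\cA_{\frac12}(V)$ by non-degeneracy, and it is injective because $\Sym(V)$ is finite. So $U_j$ and $\Omega_j$ exist and are unique. By uniqueness, $\Sym(V)$ fixes $U$. Conversely, an element fixing $U$ fixes its leading coefficient $V$.
\end{proof}

\section{Frames}\label{frames}

Let $M>N\geq2$. An \emph{equiangular tight frame}, or simply a \emph{frame}, is a family of unit vectors $v_1,\ldots,v_M\in\R^N$ such that, for some constants $\al$ and $\rho$,
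$$|\la v_a,v_b\ra|=\al\quad(a\neq b),\qquad\sum_{a=1}^Mv_av_a^T=\rho I.$$
Taking the trace, and evaluating the second condition on $v_1$, we get
\begin{equation}\label{parameters}
\rho=\frac MN=1+(M-1)\al^2.
\end{equation}
In particular, $0<\al<1$. The \emph{symmetry group} of the frame consists of the orthogonal maps permuting the vectors $\pm v_a$. As the $v_a$ span $\R^N$, it can be identified with the group of signed permutation matrices commuting with the Gram matrix.

The Gram matrix is $\rho P$, where $P$ is an orthogonal projection of rank $N$. If $M-N\geq2$, then a multiple of $I-P$ is the Gram matrix of a frame in $\R^{M-N}$, called the (Naimark) \emph{complement}. A frame and its complement clearly have the same group of signed permutations.

From here to the end of Section \ref{half}, we fix a frame with $\rho\leq\frac{11}{10}$. We write
$$x_a=\la v_a,\phi\ra,\quad\partial_a=\partial_{v_a},\quad c_{ab}=\la v_a,v_b\ra,\quad\kp=1-\al^2,\quad\eta=\al^2\rho^2.$$
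Then
\begin{equation}\label{basic}
c_{ab}^2=\kp\dl_{ab}+\al^2\quad\mbox{and}\quad\sum_ax_a^2=\rho|\phi|^2.
\end{equation}

\begin{lemma}\label{numbers}
We have that $N\geq10$, $\al\leq0.1$ and $\kp\geq0.99$. Furthermore, the equation
\begin{equation}\label{quadratic}
(N-4)\tau^2-(3\kp-2\rho)\tau+\eta=0
\end{equation}
has a real root $\tau$ with $0<N\tau\leq0.22$.
\end{lemma}

\begin{proof}
Since $1\leq M-N\leq\frac N{10}$, we have $N\geq10$. By \eqref{parameters}, $N\al^2\leq\rho-1\leq0.1$. This gives the bounds on $\al$ and $\kp$, as well as $0<N\eta\leq0.121$ and $3\kp-2\rho\geq0.77$. So the discriminant $D$ of \eqref{quadratic} is at least $0.77^2-0.484=0.33^2$. The smaller root is $2\eta/(3\kp-2\rho+\sqrt D)$, which is positive and at most $2\eta/1.1$.
\end{proof}

We fix this root $\tau$ and set
$$S=\sum_ax_a^4,\qquad R=|\phi|^4,\qquad\mu=\frac1{72(\kp+4\tau)},\qquad V=\mu(S+3\tau R).$$
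We also introduce the self-adjoint operators
$$T=\sum_ax_a^2\partial_a^2\quad\mbox{and}\quad\cD=T+\tau|\phi|^2\Delta-6\kp$$
on $\cA$.

\begin{proposition}\label{idempotent}
The form $V$ is a positive definite, fully interacting idempotent, and $\ad_V-\frac12=6\mu\cD$.
\end{proposition}

\begin{proof}
The Hessians of $x_a^4$ and $R$ are $12x_a^2v_av_a^T$ and $4|\phi|^2I+8\phi\phi^T$. Using Euler's identity, we obtain that, for $W\in\cA$,
\begin{equation}\label{adjoints}
S*W=6TW\quad\mbox{and}\quad R*W=2|\phi|^2\Delta W+48W.
\end{equation}
By \eqref{basic}, $TS=12(\kp S+\eta R)$ and $\Delta S=12\rho|\phi|^2$, while $\Delta R=4(N+2)|\phi|^2$. Hence
$$S*S=72(\kp S+\eta R),\qquad R*S=48S+24\rho R,\qquad R*R=8(N+8)R,$$
and so
$$V*V=72\mu^2\Big((\kp+4\tau)S+\big(\eta+2\rho\tau+(N+8)\tau^2\big)R\Big).$$
By \eqref{quadratic}, the coefficient of $R$ inside the bracket equals $3\tau(\kp+4\tau)$. Thus $V*V=V$. The formula for $\ad_V$ follows from \eqref{adjoints}, as $\frac12=36\mu(\kp+4\tau)$.

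Since $\mu,\tau>0$, the form $V$ is positive definite. Finally, for orthogonal unit vectors $y$ and $z$,
$$\partial_y^2\partial_z^2V=24\mu\Big(\sum_a\la v_a,y\ra^2\la v_a,z\ra^2+\tau\Big)>0.$$
If $V$ split over an orthogonal decomposition, this derivative would vanish for $y$ and $z$ in different summands.
\end{proof}

\section{Symmetries}\label{symmetries}

Every symmetry of the frame fixes $V$. For the converse, we need to recover the vectors $\pm v_a$ from $V$, or equivalently from $S$.

We equip the symmetric $N\times N$ matrices with the trace inner product and consider the operator
$$\Pi(E)=\sum_a\la Ev_a,v_a\ra\,v_av_a^T.$$
It is the contraction of $E$ with the fourth derivative of $\frac1{24}S$, and so it commutes with $\Sym(V)$. Therefore, its image $\cE$, which is the span of the matrices $v_av_a^T$, is invariant under $\Sym(V)$. By \eqref{basic},
\begin{equation}\label{Pi}
\Pi(E)=\kp E+\al^2\rho\,\tr(E)I\quad\mbox{for all }E\in\cE.
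\end{equation}

\begin{lemma}\label{all axes}
If $y$ is a unit vector with $yy^T\in\cE$, then $y=\pm v_a$ for some $a$.
\end{lemma}

\begin{proof}
By \eqref{Pi}, $\sum_a\la v_a,y\ra^4=\kp+\al^2\rho\geq\kp$. Since $\sum_a\la v_a,y\ra^2=\rho$, there is an index $a$ with $\la v_a,y\ra^2\geq\kp/\rho\geq0.9$. Changing the sign of $y$ if necessary, we assume that $t=\la v_a,y\ra$ is positive. Let $s=1-t^2\leq0.1$ and $d=|y-v_a|$. Then $d^2=2s/(1+t)\leq1.03s$, and in particular $d\leq0.33$.

The matrix $E=yy^T-v_av_a^T\in\cE$ has trace zero and square length $2s$. So \eqref{Pi} gives
$$2\kp s=\sum_b\la Ev_b,v_b\ra^2=s^2+\sum_{b\neq a}\la v_b,y-v_a\ra^2\la v_b,y+v_a\ra^2.$$
For $b\neq a$, we have $|\la v_b,y+v_a\ra|\leq2\al+d\leq0.53$. Hence the right side is at most $s^2+0.53^2\rho d^2\leq\frac12s$. As $\kp\geq0.99$, this forces $s=0$.
\end{proof}

\begin{proposition}\label{group}
The group $\Sym(V)$ is the symmetry group of the frame. In particular, it is finite.
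\end{proposition}

\begin{proof}
If $f\in\Sym(V)$, then $(fv_b)(fv_b)^T\in\cE$ for all $b$. By Lemma \ref{all axes}, $f$ permutes the vectors $\pm v_a$.
\end{proof}

\section{The $\frac12$-eigenspace}\label{half}

By Proposition \ref{idempotent}, $\cA_{\frac12}(V)$ is the kernel of $\cD$. We study it through the quadratic form
$$\Phi(W)=(\cD W,W)=\sum_a\|\partial_a^2W\|^2+\tau\|\Delta W\|^2-6\kp\|W\|^2.$$
Let $F\subseteq\cA$ be the space of all sums $\sum_ax_a^3\ell_a$, where the $\ell_a$ are linear forms. We will see that $\Phi$ has opposite signs on the two components of $\cA=F\oplus F^\perp$.

\begin{lemma}\label{negative}
The form $\Phi$ is negative definite on $F^\perp$.
\end{lemma}

\begin{proof}
Let $W\in F^\perp$, that is, $\partial_a^3W=0$ for all $a$. The map $\phi\mapsto\rho^{-1/2}(x_1,\ldots,x_M)$ embeds $\R^N$ isometrically in $\R^M$. The orthogonal projection $P$ onto $\R^N$ sends the $a$th basis vector to $\rho^{-1/2}v_a$. Let $\tilde W=W\circ P$, viewed as a form in the coordinates $z_1,\ldots,z_M$. Composition with $P$ preserves the norm, and $\partial\tilde W/\partial z_a=\rho^{-1/2}(\partial_aW)\circ P$.

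It follows that every monomial $\prod z_a^{n_a}$ occurring in $\tilde W$ has all $n_a\leq2$. The operator $\sum_az_a^2\,\partial^2/\partial z_a^2$ multiplies such a monomial by $\sum_an_a(n_a-1)\leq4$. Therefore,
$$\sum_a\|\partial_a^2W\|^2\leq4\rho^2\|W\|^2\leq4.84\|W\|^2.$$
Decomposing quartic forms into spherical harmonics, we see that the eigenvalues of $|\phi|^2\Delta$ on $\cA$ are $0$, $2(N+4)$ and $4(N+2)$. So, by Lemma \ref{numbers},
$$\tau\|\Delta W\|^2\leq4.8N\tau\|W\|^2\leq1.056\|W\|^2.$$
It remains to note that $4.84+1.056<5.94\leq6\kp$.
\end{proof}

On $F$, the form $\Phi$ can be computed exactly.

\begin{lemma}\label{positive}
Let $W\in F$. Then $\Phi(W)\geq0$, and if $\Phi(W)=0$, then $W=d_\Omega V$ for some $\Omega\in\so(N)$.
\end{lemma}

\begin{proof}
Write $W=\sum_ax_a^3\ell_a$ and set
$$m_{ab}=c_{ab}\ell_a(v_b),\qquad Q=\sum_ax_a\ell_a,\qquad Z=\sum_am_{aa}x_a^2.$$
We note that $\sum_am_{ab}=Q(v_b)$ and, since the frame is tight, $\sum_bm_{ab}=\rho m_{aa}$. Differentiating and using \eqref{basic}, we find that $\Delta W=6(Q+Z)$ and
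$$\partial_b^2W=6\Big(\kp x_b\ell_b+\al^2Q+\sum_am_{ab}x_a^2\Big).$$
The latter formula gives
\begin{align*}
(T-6\kp)W&=6\al^2\rho|\phi|^2Q+6\sum_{a,b}m_{ab}x_a^2x_b^2,\\
(x_a^2x_b^2,W)=\partial_a^2\partial_b^2W&=12\kp(m_{ab}+m_{ba})+12\al^2\big(Q(v_a)+Q(v_b)\big).
\end{align*}
Also, $(|\phi|^2Q,W)=(Q,\Delta W)=6(Q,Q+Z)$ and $(Z,Q)=2\sum_am_{aa}Q(v_a)$. Putting these together, we obtain
$$\frac{\Phi(W)}{36}=\kp\sum_{a,b}(m_{ab}+m_{ba})^2+2\al^2\sum_bQ(v_b)^2+(\al^2\rho+\tau)\|Q+Z\|^2-\al^2\rho\|Z\|^2.$$
The matrix $(c_{ab}^2)$ is symmetric and non-negative with all row sums equal to $\rho$. Hence
$$\|Z\|^2=2\sum_{a,b}c_{ab}^2m_{aa}m_{bb}\leq2\rho\sum_am_{aa}^2,$$
and so
$$\frac{\Phi(W)}{36}\geq\kp\sum_{a\neq b}(m_{ab}+m_{ba})^2+(4\kp-2\eta)\sum_am_{aa}^2.$$
Since $4\kp>2\eta$, we have $\Phi(W)\geq0$.

Suppose that $\Phi(W)=0$. As no $c_{ab}$ is zero, $\ell_a(v_b)=-\ell_b(v_a)$ for all $a$ and $b$. Define a bilinear form by $\omega(y,z)=\rho^{-1}\sum_a\la v_a,y\ra\ell_a(z)$. Then
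$$\omega(v_b,v_e)=-\rho^{-1}\ell_e\Big(\sum_ac_{ab}v_a\Big)=-\ell_e(v_b)=\ell_b(v_e).$$
So $\omega$ is alternating and $\ell_b=\omega(v_b,\cdot)$. Writing $\omega(y,z)=4\mu\la y,\Omega z\ra$, with $\Omega\in\so(N)$, we get $W=\mu\,d_\Omega S=d_\Omega V$.
\end{proof}

\begin{proposition}\label{nondegenerate}
The idempotent $V$ is non-degenerate.
\end{proposition}

\begin{proof}
Suppose that $\cD W=0$ and write $W=W'+W''$, with $W'\in F$ and $W''\in F^\perp$. Since $\cD$ is self-adjoint,
$$0=(\cD W,W'-W'')=\Phi(W')-\Phi(W'').$$
By Lemmas \ref{negative} and \ref{positive}, $W''=0$ and $W=d_\Omega V$ for some $\Omega$. The opposite inclusion is Lemma \ref{derivation}.
\end{proof}

Theorem \ref{frame theorem} now follows from Propositions \ref{idempotent}, \ref{group} and \ref{nondegenerate}.

\section{Steiner frames}\label{steiner}

It remains to find frames with $\rho\leq\frac{11}{10}$ and with a prescribed symmetry group. For the rest of the paper, we fix a finite group $G$ and set
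$$\Gamma=G\times C_{12},\qquad k=|\Gamma|+1,\qquad\lm=k(k+1).$$
Note that $k\geq13$ and $\lm\equiv2\pmod4$. By Dirichlet's Theorem, there are infinitely many primes $q$ with $q\equiv3\pmod4$ and $q\equiv1\pmod\lm$. We let $q$ be a large such prime. All asymptotic statements refer to $q\to\infty$, with $G$ fixed.

We will use Weil's bound \cite[Theorem 5.41]{LN}. If $\chi$ is a multiplicative character of $\F_q$ of order $m>1$, and $f$ is a monic polynomial with $d\geq1$ distinct roots which is not an $m$th power, then $|\sum_{y\in\F_q}\chi(f(y))|\leq(d-1)\sqrt q$.

\subsection{The design}

A \emph{Steiner system} is a set of points with a family of subsets of equal size, called \emph{lines}, such that two distinct points $p$ and $p'$ lie on a unique line $pp'$. A \emph{flag} is a pair $(p,B)$, where $p$ is a point of the line $B$. The proof of the next lemma is an application of Wilson's cyclotomic method \cite{W}.

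\begin{lemma}\label{design}
There is a Steiner system with $v=(k-1)q+1$ points, lines of size $k$, and $q$ lines through every point, on which $G$ acts so that
\begin{enumerate}
\item $G$ fixes a point $o$ and every line through $o$; and
\item $G$ acts freely on the other points and on the other lines.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $k+1$ \emph{base tuples} $(\gm_1,\ldots,\gm_k)\in\Gamma^k$. In $k$ of them, $\gm_1=1$ and $\gm_2,\ldots,\gm_k$ are all the elements of $\Gamma$. In the last one, all $\gm_i=1$. An \emph{arrow} is a base tuple together with an ordered pair $(i,j)$ of distinct indices, and its \emph{colour} is $\gm_i^{-1}\gm_j$. Each colour $\gm\neq1$ occurs $k(k+1)$ times, and the colour $1$ occurs $2k+k(k-1)$ times. So there are exactly $\lm$ arrows of each colour.

Let $C$ be the subgroup of index $\lm$ in $\F_q^\times$. Its order is odd, and so $-1\notin C$. We assign a coset of $C$ to every arrow, in such a way that the arrows of each colour receive all $\lm$ cosets, and reversing an arrow multiplies its coset by $-1$. If $\gm\neq\gm^{-1}$, we do this by choosing any bijection for the colour $\gm$, which then determines the one for $\gm^{-1}$. If $\gm=\gm^{-1}$, we match the pairs of opposite arrows with the pairs of opposite cosets.

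For each base tuple, we now choose $y_1,\ldots,y_k\in\F_q$ so that $y_j-y_i$ lies in the coset assigned to $(i,j)$ for all $i\neq j$. They can be chosen one at a time. Indeed, given distinct $y_1,\ldots,y_{j-1}$, we expand the indicator functions of the cosets in characters, and Weil's bound shows that there are $q/\lm^{j-1}+O(\sqrt q)$ choices for $y_j$.

The points of the system are the elements of $\Gamma\times\F_q$ and one further point $o$. The lines are the sets $\{o\}\cup(\Gamma\times\{y\})$, for $y\in\F_q$, and the sets
$$\{(\gm\gm_i,\,cy_i+t)\mid1\leq i\leq k\},$$
one for each base tuple and each $(\gm,c,t)\in\Gamma\times C\times\F_q$. Consider points $(h,y)$ and $(h',y')$ with $y\neq y'$. There is a unique arrow of colour $h^{-1}h'$ whose coset contains $y'-y$, and it determines unique $\gm$, $c$ and $t$. So these two points lie on exactly one line of our list, and the same is clear for all other pairs. In particular, the lines in the list are distinct, and each point lies on $(v-1)/(k-1)=q$ of them. Left multiplication by $G\leq\Gamma$ gives the required action.
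\end{proof}

\subsection{The frame}

Let $\chi$ be the quadratic character of $\F_q$ and let $\Xi=\F_q\cup\{\infty\}$. The Paley matrix $H$ has its rows and columns indexed by $\Xi$. The row and the column $\infty$ consist of ones. For $y,\xi\in\F_q$, we have $H(y,\xi)=\chi(\xi-y)$ if $\xi\neq y$, and $H(y,y)=-1$. Since $q\equiv3\pmod4$, this is a Hadamard matrix, that is, $HH^T=(q+1)I$.

\begin{lemma}\label{paley}
The entrywise product of four distinct rows, or of four distinct columns, of $H$ has sum at most $4\sqrt q$ in absolute value.
\end{lemma}

\begin{proof}
Apart from at most five terms, the sum is, up to sign, the sum of the values of $\chi$ on a square-free polynomial of degree three or four. So it is at most $3\sqrt q+5$ in absolute value.
\end{proof}

For each point $p$, we label the $q$ lines $B$ through $p$ bijectively by elements $y(p,B)\in\F_q$. By Lemma \ref{design}, the labelling can be chosen to be $G$-invariant, and we fix one such choice. Next, we choose signs $\sg(p,B)=\pm1$ that are constant on the $G$-orbits of flags. We do this uniformly at random and independently for different orbits. Set
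$$H_p(B,\xi)=\sg(p,B)H(y(p,B),\xi).$$
In the Euclidean space with an orthonormal basis $\{e_B\}$ indexed by the $vq/k$ lines, we define
$$w_{p,\xi}=\sum_{B\ni p}H_p(B,\xi)e_B,\qquad X_p=\{w_{p,\xi}\mid\xi\in\Xi\}.$$
This is the construction of \cite{GS1,FMT}. Each vector has square length $q$. Distinct vectors from the same $X_p$ have inner product $-1$, because the columns of $H$ are orthogonal. For $p\neq p'$ and $B=pp'$, we have
\begin{equation}\label{product}
\la w_{p,\xi},w_{p',\xi'}\ra=H_p(B,\xi)H_{p'}(B,\xi')=\pm1.
\end{equation}
Finally, as the rows of $H$ are orthogonal, $\sum w_{p,\xi}w_{p,\xi}^T=k(q+1)I$. So, after scaling, we have a frame of $M=v(q+1)$ vectors. Let $K$ be its symmetry group.

For $g\in G$, the map $e_B\mapsto e_{gB}$ sends $w_{p,\xi}$ to $w_{gp,\xi}$. Hence $\{\pm1\}\times G\leq K$ for every choice of signs.

\section{The full symmetry group}\label{full group}

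Our aim in this section is the following.

\begin{proposition}\label{rigid}
With probability tending to $1$, we have that $K=\{\pm1\}\times G$.
\end{proposition}

We prove this in a series of lemmas. We first recover the sets $X_p$ from the frame, and then we study the permutations of the points induced by $K$. The use of random choices to destroy symmetry is familiar from the theory of strongly regular graphs; see \cite{CS}.

For distinct points $p$ and $p'$ on a line $B$, write $\sg_{pp'}=\sg(p,B)\sg(p',B)$. If $o\notin B$, then by Lemma \ref{design} (b) the flags on $B$ lie in distinct $G$-orbits. So in this case $\sg_{pp'}$ is a product of two independent random signs.

\subsection{Simplices}

By a \emph{simplex}, we mean a set $Y$ of $q+1$ vectors $\pm w_{p,\xi}$ with all mutual inner products equal to $-1$. We identify $Y$ with $-Y$. Every $X_p$ is a simplex. (Simplices in equiangular tight frames are studied in general in \cite{FJKM}.) Let $Y_p$ be the set of those $\xi$ for which $\pm w_{p,\xi}\in Y$. The \emph{support} of $Y$ is the set of points $p$ with $Y_p\neq\emptyset$.

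\begin{lemma}\label{structure}
Suppose that the support of a simplex $Y$ has size $s\geq2$. Then
\begin{enumerate}
\item no three points of the support are collinear;
\item if $p$ and $p'$ are distinct points of the support, then $|Y_p|=(q+1)/s$ and $H_p(pp',\cdot)$ is constant on $Y_p$; and
\item either $s=2$ or $s>3+\frac14\sqrt q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the vectors in $Y$ has square length $(q+1)q-(q+1)q$, and so it is zero. The vectors of $Y$ coming from the same $X_p$ carry the same sign, say $\epsilon_p$. Let $p$ and $p'$ be distinct points of the support and let $B=pp'$. By \eqref{product}, $\epsilon_pH_p(B,\cdot)$ is constant on $Y_p$, and $\epsilon_{p'}H_{p'}(B,\cdot)$ takes the opposite constant value on $Y_{p'}$. Three signs cannot be pairwise opposite, which gives (a). The coefficient of $e_B$ in the sum of $Y$ now shows that $|Y_p|=|Y_{p'}|$, and (b) follows.

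If a line $B$ through $p$ contains no other point of the support, then the same coefficient shows that $H_p(B,\cdot)$ sums to zero on $Y_p$. We can thus expand the indicator function $1_{Y_p}$ in the orthogonal basis formed by the rows of $H$. We obtain
$$s\cdot1_{Y_p}=\pm h_1\pm\cdots\pm h_s,$$
where $h_1,\ldots,h_s$ are the row $\infty$ and the $s-1$ rows corresponding to the lines $pp'$. Take fourth powers and sum over $\Xi$. On the right, the $3s^2-2s$ terms in which the indices pair up contribute $q+1$ each, and the other terms with a repeated index contribute zero. By Lemma \ref{paley},
$$s^3(q+1)\leq(3s^2-2s)(q+1)+4\sqrt q\,s(s-1)(s-2)(s-3).$$
For $s\geq3$, this means that $q+1\leq4\sqrt q\,(s-3)$, proving (c).
\end{proof}

\begin{lemma}\label{no large}
With probability tending to $1$, every simplex has support of size at most $2$.
\end{lemma}

\begin{proof}
Let $n=\lceil\frac14\sqrt q\rceil$. By Lemma \ref{structure}, a simplex with a larger support yields $n$ points other than $o$, no three of them collinear, and a vector from $\pm X_p$ for each of these points $p$, such that all mutual inner products are $-1$. There are at most $(2M)^n$ ways to select the points and the signed indices of the vectors.

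For a given selection, \eqref{product} prescribes the values of $\binom n2$ products $\sg_{pp'}$, and the corresponding lines are distinct. At most $n$ of these lines contain $o$. Hence we can find at least $\big(\binom n2-n\big)/|G|$ of them that avoid $o$ and lie in distinct $G$-orbits. Their products $\sg_{pp'}$ are independent and uniformly distributed. So the probability of failure is at most
$$(2M)^n\,2^{-\left(\binom n2-n\right)/|G|},$$
which tends to zero, since $M=O(q^2)$.
\end{proof}

\begin{lemma}\label{monomial}
Suppose that every simplex has support of size at most $2$, and let $f\in K$. Then there are an automorphism $\pi$ of the Steiner system, permutations $\theta_p$ of $\Xi$, and signs $\epsilon_p$ and $\dl_B$ such that $fe_B=\dl_Be_{\pi B}$ and
\begin{equation}\label{symmetry}
H_{\pi p}(\pi B,\theta_p\xi)=\epsilon_p\dl_BH_p(B,\xi)
\end{equation}
for all flags $(p,B)$ and all $\xi\in\Xi$.
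\end{lemma}

\begin{proof}
Let $p\neq p'$ and $B=pp'$. The function $H_p(B,\cdot)$ splits $X_p$ into two halves, and similarly for $p'$. By \eqref{product}, a half of $X_p$ and a half of $X_{p'}$, taken with suitable signs, form a simplex. By Lemma \ref{structure} (b), every simplex with support $\{p,p'\}$ arises in this way. Hence, up to signs, a vector from $X_p$ and a vector from $X_{p'}$ lie together in exactly one simplex.

On the other hand, two vectors from the same $X_p$ lie in at least two simplices. One of them is $X_p$. Another exists because two columns of $H$ agree in some row other than $\infty$, so that the two vectors belong to a common half.

It follows that $f$ permutes the simplices $X_p$. That is, $fw_{p,\xi}=\epsilon_pw_{\pi p,\theta_p\xi}$ for a permutation $\pi$ of the points and suitable $\epsilon_p$ and $\theta_p$. The span of $X_p$ is the span of the $e_B$ with $B\ni p$. So the spans of $X_p$ and $X_{p'}$ meet in $\R e_{pp'}$. Consequently, $\pi$ preserves lines and $fe_B=\dl_Be_{\pi B}$ for some signs $\dl_B$. Comparing coefficients, we get \eqref{symmetry}.
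\end{proof}

\subsection{The action on points}

We view $G$ as a group of automorphisms of the Steiner system. Let $\pi$ be another automorphism. We call a pair $\{p,p'\}$ of distinct points \emph{good} for $\pi$ if neither the line $pp'$ nor its image under $\pi$ contains $o$, and the pair $\{\pi p,\pi p'\}$ is not in the $G$-orbit of $\{p,p'\}$.

\begin{lemma}\label{good}
If $\pi\notin G$, then there are at least $\frac14v^2$ good pairs.
\end{lemma}

\begin{proof}
There are $O(v)$ pairs on the lines through $o$ or $\pi^{-1}o$. There are at most $|G|v$ pairs such that $\pi p=gp'$ and $\pi p'=gp$ for some $g\in G$. Each remaining pair that is not good lies in the set $F_g$ of fixed points of $g^{-1}\pi$, for some $g\in G$.

The automorphism $g^{-1}\pi$ moves some point $r$. A line through $r$ with two points in $F_g$ is invariant, and so it also contains the image of $r$. Hence there is at most one such line, and $|F_g|\leq q+k$. A point other than $o$ lies in at most one set $F_g$. So the number of these remaining pairs is at most $\frac12v(q+k)$. Since $v>12q$, this is less than $\frac1{20}v^2$ for large $q$. As there are $\binom v2$ pairs in all, the claim follows.
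\end{proof}

\begin{lemma}\label{pi in G}
With probability tending to $1$, every solution of \eqref{symmetry} has $\pi\in G$.
\end{lemma}

\begin{proof}
We only use \eqref{symmetry} for $\xi=\infty$. Setting $\xi_p=\theta_p\infty$, we can write it as
$$\sg(p,B)\sg(\pi p,\pi B)=\epsilon_p\dl_BH(y(\pi p,\pi B),\xi_p).$$
Fix $\pi\notin G$ and all $\epsilon_p$ and $\xi_p$. There are at most $v!\,(2q+2)^v=2^{O(v\log v)}$ ways to do so. If we multiply the above equations for two points $p$ and $p'$ of $B$, then $\dl_B$ cancels. So the value of $\sg_{pp'}\sg_{\pi p\,\pi p'}$ is prescribed for every pair.

We claim that, for a good pair, this product is uniformly distributed. Each of its two factors is a product of two independent signs. So the claim can only fail if the flags $(p,B)$ and $(p',B)$ are mapped to the flags $(\pi p,\pi B)$ and $(\pi p',\pi B)$, in some order, by elements $g,g'\in G$. Then $gB=\pi B=g'B$, and so $g=g'$ by Lemma \ref{design} (b). This is impossible for a good pair.

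The product involves only the signs attached to the $G$-orbits of $B$ and $\pi B$.  Each orbit of lines arises in this way for at most $|G|k^2$ pairs. By Lemma \ref{good}, we can therefore select greedily at least $v^2/(8|G|k^2)$ good pairs whose products are independent. Thus the probability that there is a solution with $\pi\notin G$ is at most
$$2^{O(v\log v)}\,2^{-v^2/(8|G|k^2)},$$
and this tends to zero.
\end{proof}

\begin{lemma}\label{kernel}
If $\pi=1$ in Lemma \textup{\ref{monomial}}, then $f=\pm1$.
\end{lemma}

\begin{proof}
Fix a point $p$. By \eqref{symmetry}, the column $\theta_p\xi$ of $H$ is the entrywise product of the column $\xi$ with a vector of signs that does not depend on $\xi$. Its entries are $\epsilon_p\dl_B$ in the row $y(p,B)$, and $1$ in the row $\infty$.

Suppose that one of these signs is $-1$. Since the columns of $H$ are distinct, $\theta_p$ is then an involution without fixed points. So we can find four distinct columns $\xi$, $\theta_p\xi$, $\xi'$ and $\theta_p\xi'$. Their entrywise product consists of ones, contrary to Lemma \ref{paley}.

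Hence $\dl_B=\epsilon_p$ for all flags. As any two points are collinear, all these signs coincide, and so $f=\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{rigid}}]
We may assume that the conclusions of Lemmas \ref{no large} and \ref{pi in G} hold. Let $f\in K$. By Lemma \ref{monomial}, $f$ induces an automorphism $\pi$ of the Steiner system, and $\pi\in G$. Multiplying $f$ by an element of $G$, we may assume that $\pi=1$. Then $f=\pm1$ by Lemma \ref{kernel}.
\end{proof}

We can now establish the main result.

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
For every sufficiently large prime $q$ as in Section \ref{steiner}, Proposition \ref{rigid} provides a frame of $M=v(q+1)$ vectors in dimension $vq/k$ with symmetry group $\{\pm1\}\times G$. Its complement has the same group and lies in dimension $N=M-vq/k$. Since $vq/k<M/13$, we have $M/N<\frac{13}{12}<\frac{11}{10}$. So Theorem \ref{frame theorem} applies to the complement and gives the required idempotent. Finally, $N$ tends to infinity with $q$.
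\end{proof}

\end{document}
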